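# A short proof and a correction of the automorphism theorem for Chevalley groups over commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunina's theorem asserts that every automorphism of a Chevalley group of rank at least 2 over a commutative ring, or of its elementary subgroup, is standard, with 2 or 6 inverted in certain types. We show that this is false for $\mathrm{SO}_6$, $\mathrm{PGL}_4$ and the adjoint group of type $\mathsf D_4$, over some rings with a residue field $\mathbb F_2$. We give a short proof for every other group, and for these three when there is no such residue field. The proof assumes neither the adjoint case nor the case of local rings, and it uses no matrix computations.

## 1. Introduction

Rings are commutative with 1. Let $\Phi$ be a reduced irreducible root system of rank at least 2, with base $\Delta$, root lattice $Q$ and weight lattice $P$. For a lattice $Q\subseteq\Lambda\subseteq P$, let $G_\Lambda$ be the Chevalley–Demazure group scheme. Let $E_\Lambda(R)\le G_\Lambda(R)$ be the subgroup generated by the root elements $x_\alpha(t)$.

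Call $R$ *admissible* if $1/2\in R$ for $\Phi=\mathsf A_2,\mathsf B_\ell,\mathsf C_\ell,\mathsf F_4$, and $1/6\in R$ for $\Phi=\mathsf G_2$. There is no condition in the other types.

Let $\mathcal G$ be $G_\Lambda(R)$ or $E_\Lambda(R)$. As in [B2], an automorphism of $\mathcal G$ is *standard* if it is a composition of automorphisms of the following kinds.

- *Ring:* the map $f_*$ induced by some $f\in\operatorname{Aut}R$.
- *Inner:* conjugation by an element of $G_\Lambda(S)$ that normalizes $\mathcal G$, for some ring $S\supseteq R$.
- *Graph:* there are a finite decomposition $R=\prod R_i$ and diagram symmetries $\delta_i$ such that $x_\alpha(t)\mapsto x_{\delta_i\alpha}(\pm t)$ for $t\in R_i$, with sign $+$ for simple roots.
- *Central:* $x\mapsto\tau(x)x$, where $\tau$ is a homomorphism to the centre.

The main theorem of [B2] asserts that every automorphism of $\mathcal G$ is standard when $R$ is admissible.

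Call $\Lambda$ *exceptional* if $\Phi=\mathsf A_3$ and $\Lambda\ne P$, or if $\Phi=\mathsf D_4$ and $\Lambda=Q$. These are the three groups named in the abstract.

**Theorem 1.** *Let $R$ be admissible, and let $\varphi$ be an automorphism of $G_\Lambda(R)$ or $E_\Lambda(R)$.*

*(a) If $\Lambda$ is not exceptional, or if $R$ has no residue field $\mathbb F_2$, then $\varphi$ is standard.*

*(b) In the remaining cases, $\varphi$ is standard if and only if, for all orthogonal roots $\alpha,\beta$, the preimages of $\varphi(x_\alpha(1))$ and $\varphi(x_\beta(1))$ in $E_P(R)$ commute.*

Part (a) falls short of the statement in [B2] for three groups. That statement is false for each of them.

**Theorem 2.** *Let $\Lambda$ be exceptional, and let $\mathbb F_2[\eta]$, with $\eta^2=0$, be the ring of dual numbers. Then $G_\Lambda(\mathbb Z/4)\cong G_\Lambda(\mathbb F_2[\eta])$. For $R=\mathbb Z/4\times\mathbb F_2[\eta]$, both $G_\Lambda(R)$ and $E_\Lambda(R)$ have non-standard automorphisms.*

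Thus [B1, Theorem 1] and the isomorphism theorem [B2, Theorem 3] also need a restriction. We do not classify the non-standard automorphisms, or the rings over which they occur.

### Earlier work

The case of fields is due to Steinberg, Humphreys and Borel–Tits. Petechuk [P] treated $\mathrm{SL}_n$, $n\ge4$, over all rings. Klyachko [K] treated adjoint groups over torsion-free rings in which a suitable integer is invertible.

The existing argument in the general case has three layers:

1. five papers of Bunina treat local rings type by type;
2. [B1] deduces the adjoint case, with further matrix computations;
3. [B2] passes to the other lattices, using weight diagrams.

Gvozdevsky [G] gave a scheme-theoretic proof for adjoint groups, including many non-split ones. It assumes $1/2\in R$ and rests on lengthy commutator computations. He also noted that the half-spin case of [B2] needs reconsideration. Bunina and Makadiya [BM] recently treated twisted groups with $1/2\in R$, again starting from separate theorems over local rings.

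### What is new

The outline comes from [P] and [B1]: pass to residue fields, normalize the images of the elements $x_\alpha(1)$, and recover the ring automorphism. Several other ideas are also borrowed.

- Proving smoothness of a scheme of normalizations is the method of [G]. Uniqueness of the normalization is also used in [BM].
- Root subgroups are described as centralizers in [ST] and [BMP].
- Deformations of $\mathrm{SL}_n$ are studied through its defining relations in [D].

The new ingredient is the proof of Proposition 6. It is a short linear computation, based almost entirely on the fact that certain root elements commute. It replaces the whole theory over local rings, covers the cases without $1/2$, and shows where the exceptions come from. The passage to arbitrary lattices, including the half-spin ones, then takes a few paragraphs and uses no representations.

## 2. Notation and quoted results

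Until Section 6, all rings are admissible. Hence the structure constants $N_{\alpha\beta}$, for $\alpha+\beta\in\Phi$, are invertible. If $\Phi$ is simply laced, all roots count as long. The highest root is $\theta$.

Write $G=G_Q$, $E=E_Q$ and $x_\alpha=x_\alpha(1)$. The element $w_\alpha=x_\alpha x_{-\alpha}^{-1}x_\alpha$ conjugates $x_\beta(t)$ to $x_{s_\alpha\beta}(\pm t)$, and $w_\alpha^2=\alpha^\vee(-1)$. Let
$$\mathcal A=G\rtimes\operatorname{Aut}\Delta .$$
This is a smooth affine group scheme, and it acts on $G$ by conjugation. Its $R$-points are the products $g\delta$, where $g\in G(R)$ and $\delta$ is a choice of diagram symmetries on the factors of a finite decomposition of $R$.

Let $I$ be an ideal of a ring $S$ with $I^2=0$. The kernel of $G_\Lambda(S)\to G_\Lambda(S/I)$ is the abelian group
$$V_\Lambda=\operatorname{Lie}(G_\Lambda)\otimes I=\operatorname{Hom}(\Lambda,I)\oplus\bigoplus_{\gamma\in\Phi}Ie_\gamma .$$
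Put $V=V_Q$. We write elements as $v=v^0+\sum v^\gamma e_\gamma$, and write $\lambda(v^0)$ for the value of $v^0$ at $\lambda$. The element $x_\beta(s)$ acts as $\exp(s\operatorname{ad}e_\beta)$, where
$$[e_\beta,v^0]=-\beta(v^0)e_\beta,\qquad [e_\beta,e_\gamma]=N_{\beta\gamma}e_{\beta+\gamma},\qquad [e_\beta,e_{-\beta}]=h_\beta,\qquad \lambda(h_\beta)=\langle\lambda,\beta^\vee\rangle .$$

Besides the basic theory of Chevalley groups, we quote three classical results. The first two are also used in [B1].

**(F) Fields.** For an admissible field $k$, the group $E(k)$ is simple. Every isomorphism $E(k')\to E(k)$ between such groups has the form $a\circ\sigma_*$, where $a\in\mathcal A(k)$ and $\sigma:k'\to k$ is a field isomorphism. See [St] for simplicity, [GLS, Theorems 2.2.10 and 2.5.1] for finite fields, and [BT, 8.11] for infinite fields.

**(N) Normal subgroups** [V]. The group $E_\Lambda(R)$ is perfect, and it is characteristic in $G_\Lambda(R)$. Every proper normal subgroup of $E(R)$ has central image in $E(R/J)$ for some proper ideal $J$.

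**(E) Étale maps** [EGA, 17.9.1]. An étale monomorphism of schemes is an open immersion.

We use (E) in the following form.

**Lemma 3.** *Let $X\to Y$ be a morphism of finitely presented affine $R$-schemes. Suppose that:*

1. *$X(S)\to Y(S)$ is injective for every $R$-algebra $S$;*
2. *the image contains every closed point of $Y$;*
3. *whenever $I^2=0$, a point of $Y(S)$ whose reduction lies in $X(S/I)$ itself lies in $X(S)$.*

*Then $X\to Y$ is an isomorphism.*

*Proof.* By 1 and 3 it is an étale monomorphism, hence an open immersion. By 2 it is surjective. ∎

## 3. Homomorphisms that fix the elements $x_\alpha$

**Lemma 4.** *The centralizer of $\{x_\beta:\beta>0\}$ in $\mathcal A(R)$ is $x_\theta(R)$. The centralizer of $\{x_\beta:\beta\in\Phi\}$ is trivial.*

*Proof.* Let $Y\subseteq\mathcal A_R$ be the centralizer scheme of the first set. We apply Lemma 3 to $x_\theta:\mathbb G_a\to Y$. Condition 1 is clear.

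For condition 2, let $k$ be a field and $a\in Y(k)$. Let $U\le G(k)$ be generated by the positive root subgroups, and $U_2$ by those of height at least 2. By the Bruhat decomposition, $a=unu'$, where $u,u'\in U$ and $n$ normalizes the standard torus, acting on $\Phi$ by some $w\in\operatorname{Aut}\Phi$. For $\beta\in\Delta$ we have
$$n\,(u'x_\beta u'^{-1})\,n^{-1}=u^{-1}x_\beta u .$$
Both $u'x_\beta u'^{-1}$ and $u^{-1}x_\beta u$ lie in $x_\beta U_2$. The group $U\cap n^{-1}Un$ is generated by the root subgroups with $\gamma>0$ and $w\gamma>0$, so $w\beta>0$. Thus $w\Delta=\Delta$. Reading the equation in $U/U_2$ now shows that $w=1$, and that the torus element $n$ satisfies $\beta(n)=1$ for all $\beta\in\Delta$. Hence $n=1$ and $a\in U$.

If $a\notin x_\theta(k)$, take a root $\gamma\neq\theta$ of least height occurring in $a$, and a simple root $\beta$ with $\beta+\gamma\in\Phi$. Then $\beta+\gamma$ occurs in $[x_\beta,a]$, a contradiction.

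For condition 3, we must show that any $v\in V$ fixed by all $x_\beta$, $\beta>0$, lies in $Ie_\theta$. A nonzero weight component of $v$ of least height is killed by every $\operatorname{ad}e_\beta$ with $\beta>0$. Its weight is not 0, because the positive roots generate $Q$. Its weight is not a root $\gamma\ne\theta$, because then $\beta+\gamma\in\Phi$ for some $\beta>0$. So its weight is $\theta$, and the first assertion follows.

An element that centralizes all $x_\beta$ also commutes with $w_\theta$. It therefore lies in $x_\theta(R)\cap x_{-\theta}(R)=1$. ∎

**Lemma 5.** *A homomorphism $\rho:E(R)\to G(S)$ with $\rho(x_\alpha)=x_\alpha$ for all $\alpha$ is induced by a ring homomorphism $f:R\to S$.*

*Proof.* By Lemma 4, $\rho(x_\theta(t))=x_\theta(f(t))$ for an additive map $f$ with $f(1)=1$. Call a root $\alpha$ *good* if $\rho(x_\alpha(t))=x_\alpha(f(t))$ for all $t$. Since $\rho$ fixes every $w_\beta$, the set of good roots is invariant under the Weyl group. So all long roots are good.

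If $\Phi$ is simply laced or $\mathsf G_2$, the long roots contain a subsystem $\mathsf A_2$. The relation $[x_\alpha(t),x_\beta(u)]=x_{\alpha+\beta}(\pm tu)$ in it shows that $f$ is multiplicative. This finishes the simply laced case.

Otherwise take adjacent simple roots $\alpha$ (long) and $\beta$ (short). In types $\mathsf B,\mathsf C,\mathsf F$,
$$[x_\alpha(t),x_\beta(u)]=x_{\alpha+\beta}(\pm tu)\,x_{\alpha+2\beta}(\pm tu^2).$$
Putting $u=1$ shows that the short root $\alpha+\beta$ is good. So all roots are good, and general $u$ shows that $f$ is multiplicative. In type $\mathsf G_2$,
$$[[x_\alpha(t),x_\beta],x_\beta]=x_{\alpha+2\beta}(\pm2t)\,x_{\alpha+3\beta}(p(t))\,x_{2\alpha+3\beta}(q(t))$$
for some $p,q\in\mathbb Z[t]$. The last two roots are long, so the short root $\alpha+2\beta$ is good. ∎

## 4. Rigidity

Let $S$ be an $R$-algebra. Say that a homomorphism $\rho:E(R)\to G(S)$ satisfies **(L)** if $\Phi\ne\mathsf A_3,\mathsf D_4$, or if one of the following holds.

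- **(L1)** $R$ has no residue field $\mathbb F_2$.
- **(L2)** For some non-exceptional $\Lambda$, the elements $\rho(x_\alpha)$ have preimages $y_\alpha\in G_\Lambda(S)$ with $[y_\alpha,y_\beta]=1$ whenever $\alpha\perp\beta$.

Since $G$ acts on $G_\Lambda$, condition (L) is preserved when $\rho$ is conjugated by an element of $G(S)$.

**Proposition 6.** *Let $I\subseteq S$ be an ideal with $I^2=0$. Suppose that $\rho$ satisfies (L), and that $\rho(x_\alpha)\equiv x_\alpha \pmod I$ for all $\alpha$. Then there is $v\in V$ with $\rho(x_\alpha)=vx_\alpha v^{-1}$ for all $\alpha$.*

*Proof.* On the subgroup of $E(R)$ generated by the $x_\alpha$, put $c(g)=\rho(g)g^{-1}\in V$. This is a cocycle: $c(gg')=c(g)+g\,c(g')$. Conjugating $\rho$ by $v\in V$ subtracts the coboundary $(g-1)v$, and we do this freely.

Put $c_\alpha=c(x_\alpha)$. The relations $x_\alpha x_\beta=x_\beta x_\alpha$ give
$$(x_\beta-1)c_\alpha=(x_\alpha-1)c_\beta\qquad\text{if }\alpha+\beta\notin\Phi\cup\{0\}.\tag{1}$$
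In particular, (1) holds whenever $\alpha$ is long and $(\alpha,\beta)\ge0$.

*It suffices to arrange that $c_\alpha=\mu_\alpha e_\alpha$, with $\mu_\alpha\in I$, for all $\alpha$.* Indeed, then $\rho(x_\alpha)=x_\alpha(1+\mu_\alpha)$. The commutator formula gives $\mu_{\alpha+\beta}=\mu_\alpha+\mu_\beta$ whenever $\alpha+\beta\in\Phi$. Let $t\in\operatorname{Hom}(Q,I)$ agree with $\mu$ on $\Delta$. By induction on height, they agree on all positive roots. They agree on $-\Delta$, because $-\alpha+(\alpha+\alpha')=\alpha'$ for adjacent simple roots $\alpha,\alpha'$. Hence they agree on $\Phi$, and $c$ is the coboundary of $-t$.

Since $R$ is admissible, one of the following two cases applies.

### Case 1: $1/2\in R$

Let $H$ be the finite 2-group generated by the elements $w_\alpha^2=\alpha^\vee(-1)$. By averaging, we may assume that $c|_H=0$. For $h\in H$ we then have $hc_\alpha=c(hx_\alpha h^{-1})$. This equals $c_\alpha$ if $\alpha(h)=1$, and $-x_\alpha^{-1}c_\alpha$ if $\alpha(h)=-1$. Therefore
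$$b_\alpha:=x_\alpha(-\tfrac12)\,c_\alpha\qquad\text{satisfies}\qquad hb_\alpha=\alpha(h)b_\alpha .$$
So only weights in $\alpha+2P$ occur in $b_\alpha$. For two roots that are neither proportional nor orthogonal, one of the two Cartan integers is $\pm1$. Hence *every weight occurring in $b_\alpha$ is $\pm\alpha$ or is orthogonal to $\alpha$.*

Multiplying (1) by $x_\alpha(-\frac12)x_\beta(-\frac12)$ gives
$$T_\beta b_\alpha=T_\alpha b_\beta,\qquad\text{where } T_\beta=x_\beta(\tfrac12)-x_\beta(-\tfrac12).\tag{2}$$
Here $T_\beta=\operatorname{ad}e_\beta$, apart from a cubic term when $\beta$ is a short root of $\mathsf G_2$. That term takes values in weights $\gamma$ with $\langle\gamma,\beta^\vee\rangle=3$, and it affects none of the comparisons below.

*Weight zero.* This weight can occur in $b_\alpha$ only if $\alpha\in2P$, that is, only if $\alpha$ is a long root of $\mathsf C_\ell$ (including $\mathsf B_2$). In that type, subtract the coboundary of the $H$-fixed vector $\sum_{\alpha\text{ long}}\frac12\alpha(b_\alpha^0)e_{-\alpha}$. This makes $\alpha(b_\alpha^0)=0$ for all long $\alpha$. Every long root $\beta\ne\pm\alpha$ is orthogonal to $\alpha$, and weight $\beta$ in (2) gives $\beta(b_\alpha^0)=0$. The long roots span $Q\otimes\mathbb Z[\frac12]$, so $b_\alpha^0=0$.

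*Long roots $\alpha$.* For any root $\beta\perp\alpha$, weight 0 in (2) gives $b_\alpha^{-\beta}h_\beta=b_\beta^{-\alpha}h_\alpha$. Evaluating at $\beta$ gives $2b_\alpha^{-\beta}=0$. Next take a root $\beta$ with $\langle\beta,\alpha^\vee\rangle=1$. Since $\beta-2\alpha$ is not a weight of $V$, weight $\beta-\alpha$ in (2) gives $b_\alpha^{-\alpha}=0$. Thus $b_\alpha\in Ie_\alpha$.

*Short roots $\beta$.* Let $\gamma$ be $-\beta$ or a root orthogonal to $\beta$. Choose a long root $\alpha$ with $(\alpha,\gamma)<0$. We may assume that $(\alpha,\beta)\ge0$: this is automatic if $\gamma=-\beta$, and otherwise we may replace $\alpha$ by $s_\beta\alpha$. Then (2) gives $[e_\alpha,b_\beta]=T_\beta b_\alpha=0$, and weight $\alpha+\gamma$ gives $b_\beta^\gamma=0$. Thus $b_\beta\in Ie_\beta$.

So $c_\alpha\in Ie_\alpha$ for every root $\alpha$, as required.

### Case 2: $\Phi$ is simply laced of rank at least 3

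Normalize $(\alpha,\alpha)=2$. Put $t_\alpha=c_\alpha^0$ and $\Sigma_\alpha=\{\beta\in\Phi:(\alpha,\beta)=1\}$. We compare weights in (1), using the formula
$$(x_\beta(s)-1)v=s\,v^{-\beta}h_\beta-\bigl(s\,\beta(v^0)+s^2v^{-\beta}\bigr)e_\beta+s\sum_{\gamma\in\Sigma_\beta}\pm v^{\gamma-\beta}e_\gamma .\tag{3}$$

Suppose that $(\alpha,\beta)\ge0$, $(\beta,\gamma)=-1$ and $(\alpha,\beta+\gamma)\le0$. Then weight $\beta+\gamma$ in (1) gives $c_\alpha^\gamma=0$. Consequently
$$c_\alpha^\gamma=0\quad\text{if }(\alpha,\gamma)<0,\text{ or if $\gamma$ lies in a subsystem $\mathsf A_2$ orthogonal to $\alpha$.}\tag{4}$$
Indeed, for $\gamma=-\alpha$ take any $\beta\in\Sigma_\alpha$. For $(\alpha,\gamma)=-1$, extend to a base $\alpha,\gamma,\beta$ of a subsystem $\mathsf A_3$, with $\gamma$ in the middle. In the last case take $\beta$ in the given $\mathsf A_2$.

Weight $\beta$ in (1) now gives
$$\beta(t_\alpha)=-c_\alpha^{-\beta}\quad(\beta\perp\alpha),\qquad\qquad \beta(t_\alpha)=\pm c_\beta^{\beta-\alpha}\quad(\beta\in\Sigma_\alpha).\tag{5}$$
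By (4) and (5), if all $t_\alpha$ vanish, then $c_\alpha\in Ie_\alpha$ for all $\alpha$.

Let $\beta,\beta'\in\Sigma_\alpha$ be orthogonal. Weight $\beta+\beta'-\alpha$ in relation (1) for the pair $\beta,\beta'$ gives $c_\beta^{\beta-\alpha}=\pm c_{\beta'}^{\beta'-\alpha}$. Hence
$$\beta(t_\alpha)=\pm\beta'(t_\alpha)\qquad(\beta,\beta'\in\Sigma_\alpha,\ \beta\perp\beta').\tag{6}$$

For each $\alpha$ choose $\beta_\alpha\in\Sigma_\alpha$, and subtract the coboundary of $\sum_\alpha\beta_\alpha(t_\alpha)e_{-\alpha}$. This makes $\beta_\alpha(t_\alpha)=0$ for all $\alpha$. Now fix $\alpha$, and let $K$ be the kernel of $t_\alpha:Q\to I$. We know that $K$ meets $\Sigma_\alpha$, and we must show that $K=Q$.

**Claim.** *$K$ contains a root orthogonal to $\alpha$. In types $\mathsf A$ and $\mathsf E$ it contains all such roots.*

In types $\mathsf A_\ell,\mathsf D_\ell,\mathsf E_6,\mathsf E_7,\mathsf E_8$, the roots orthogonal to $\alpha$ form the systems $\mathsf A_{\ell-2}$, $\mathsf A_1+\mathsf D_{\ell-2}$, $\mathsf A_5$, $\mathsf D_6$, $\mathsf E_7$. So the claim follows from (4) and (5), unless $\Phi$ is $\mathsf A_3$ or $\mathsf D_4$. In those two cases one root $\beta\perp\alpha$ in $K$ is enough. This is the only place where (L) is used.

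*Suppose (L1) holds.* Let $\beta\perp\alpha$. By Lemma 5, the reduction of $\rho$ is induced by a ring homomorphism $f:R\to S/I$. For $r\in R$, write $\rho(x_\beta(r))=c'x_\beta(s)$, where $c'\in V$ and $s$ lifts $f(r)$. This element commutes with $\rho(x_\alpha)$, so $(x_\beta(s)-1)c_\alpha=(x_\alpha-1)c'$. Weight $\beta$, together with (5), gives
$$f(r-r^2)\,\beta(t_\alpha)=0 .$$
By (L1), the elements $r-r^2$ generate the unit ideal of $R$. So $\beta\in K$.

*Suppose (L2) holds.* Each $x_\gamma$ is a commutator $[x_{\gamma'},x_{\gamma''}]$. Replacing each $y_\gamma$ by $[y_{\gamma'},y_{\gamma''}]$ changes it by a central factor, and makes $y_\gamma\equiv x_\gamma\pmod I$. The elements $y_\gamma x_\gamma^{-1}\in V_\Lambda$ have the same root coordinates as the $c_\gamma$, and they satisfy (1) for orthogonal roots. For $\beta\perp\alpha$, weight 0 gives
$$c_\alpha^{-\beta}\,(\lambda,\beta)=c_\beta^{-\alpha}\,(\lambda,\alpha)\qquad\text{for all }\lambda\in\Lambda .$$
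Since $\Lambda$ is not exceptional, we can choose the usual coordinates so that $\alpha=\varepsilon_1-\varepsilon_2$ and $\varepsilon_3\in\Lambda$; for $\mathsf D_4$ this uses triality. Take $\beta=\varepsilon_3-\varepsilon_4$ and $\lambda=\varepsilon_3$. Then $c_\alpha^{-\beta}=0$, and $\beta\in K$ by (5). This proves the claim.

*Types $\mathsf A$ and $\mathsf E$.* Let $\beta\in K\cap\Sigma_\alpha$ and $\beta'\in\Sigma_\alpha$. If $(\beta,\beta')=0$, then $\beta'\in K$ by (6). If $(\beta,\beta')=1$, then $\beta-\beta'$ is a root orthogonal to $\alpha$, so again $\beta'\in K$. This leaves only $\beta'=\alpha-\beta$, which is reached through a third root, since $|\Sigma_\alpha|\ge4$. Thus $K$ contains $\Sigma_\alpha$, the root $\alpha=\beta+(\alpha-\beta)$, and all roots orthogonal to $\alpha$. So $K=Q$.

*Type $\mathsf D_\ell$, $\ell\ge4$.* Take $\alpha=\varepsilon_1+\varepsilon_2$. Then $\Sigma_\alpha$ is the union of the pairs $\Pi_{ij}=\{\varepsilon_i\pm\varepsilon_j\}$ with $i\le2<j$, and it generates $Q$. Orthogonality links the two members of each pair, and it links $\Pi_{1j}$ to $\Pi_{2k}$ for $j\ne k$. For $\ell\ge5$ this connects $\Sigma_\alpha$, so $K=Q$ by (6).

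For $\ell=4$ there are two classes, $\Pi_{13}\cup\Pi_{24}$ and $\Pi_{14}\cup\Pi_{23}$, and $K$ contains one of them. Every root orthogonal to $\alpha$ is a difference of two roots from different classes. By the claim, $K$ contains both classes, so $K=Q$. ∎

## 5. Proof of Theorem 1

**Proposition 7.** *An automorphism $\varphi$ of $E(R)$ that satisfies (L) has the form $a\circ f_*$, with $a\in\mathcal A(R)$ and $f\in\operatorname{Aut}R$.*

*Proof.* For an $R$-algebra $S$, let $\varphi_S$ be $\varphi$ followed by $E(R)\to G(S)$. Put
$$X(S)=\{a\in\mathcal A(S): a(x_\alpha)=\varphi_S(x_\alpha)\text{ for all }\alpha\in\Phi\}.$$
This is a closed subscheme of $\mathcal A_R$, defined by finitely many equations. We check the conditions of Lemma 3 for $X\to\operatorname{Spec}R$.

1. By Lemma 4, $X(S)$ has at most one element.

2. By (N) and the simplicity in (F), the maximal normal subgroups of $E(R)$ are exactly the kernels of the maps $E(R)\to E(R/\mathfrak m)$, with $\mathfrak m$ maximal. So for each $\mathfrak m$, the map $\varphi$ induces an isomorphism $E(R/\mathfrak n)\to E(R/\mathfrak m)$ for some maximal ideal $\mathfrak n$. By (F) it equals $a\circ\sigma_*$. Since $\sigma_*(x_\alpha)=x_\alpha$, we have $a\in X(R/\mathfrak m)$.

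3. Let $I^2=0$. By smoothness, a point of $X(S/I)$ lifts to some $a=g\delta\in\mathcal A(S)$. Treating the factors of $S$ separately, we may assume that $\delta$ is a single diagram symmetry. Then $a^{-1}$ lifts to an isomorphism $G_\Lambda\to G_{\delta^{-1}\Lambda}$ over $S$, for every $\Lambda$. So $\rho=a^{-1}\circ\varphi_S$ satisfies (L). Proposition 6 gives $v\in V$ with $av\in X(S)$.

Hence there is a point $a\in X(R)$. By Lemma 5, $a^{-1}\circ\varphi=f_*$ for a ring endomorphism $f$ of $R$. By (N), $a$ preserves $E(R)$, so $f_*$ is an automorphism of $E(R)$. Thus $f$ is injective. It is surjective because every $x_\alpha(t)$ lies in $G(f(R))$. ∎

*Proof of Theorem 1.* Let $\varphi\in\operatorname{Aut}\mathcal G$, and assume the hypothesis of (a) or the commutation condition of (b). Let $\pi:G_\Lambda\to G$ be the central isogeny.

*The adjoint image.* By (N), $\varphi$ preserves $E_\Lambda(R)$. By Lemma 4, the kernel of $\pi:E_\Lambda(R)\to E(R)$ is the whole centre. So $\varphi$ induces an automorphism of $E(R)$. It satisfies (L): for non-exceptional $\Lambda$ take $y_\alpha=\varphi(x_\alpha)$, and otherwise (L1) or (L2) is our assumption. Proposition 7 gives
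$$\pi\varphi=a f_*\pi$$
on $E_\Lambda(R)$. For any $x\in\mathcal G$, the values of the two sides at $x$ therefore induce the same conjugation on $E(R)$. By Lemma 4 they are equal, so the identity holds on all of $\mathcal G$. Write $a=g\delta$.

*The inner factor.* The conjugation action of $G_\Lambda$ on itself factors through $G$. So $g$ defines an automorphism $i_g$ of $G_\Lambda(R)$, which preserves $E_\Lambda(R)$ by (N). The fibre of $\pi$ over $g$ is $\operatorname{Spec}S$ for a faithfully flat $R$-algebra $S$. Thus $R\subseteq S$, and $g$ has a preimage in $G_\Lambda(S)$. Conjugation by that preimage induces $i_g$, so $i_g$ is inner.

*The graph and central factors.* The automorphism $\psi=i_g^{-1}\varphi f_*^{-1}$ of $\mathcal G$ satisfies $\pi\psi=\delta\pi$. It suffices to lift $\delta$ to a graph automorphism $\tilde\delta$ of $\mathcal G$. Then $\tilde\delta^{-1}\psi$ is the identity modulo $\ker\pi$, so it is central.

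Let $\delta$ be given by the symmetries $\delta_i$ on $R=\prod R_i$. If $\delta_i\Lambda=\Lambda$, then $\delta_i$ acts on the scheme $G_\Lambda$, and this is the lift over $R_i$.

Suppose instead that $\delta_i\Lambda\ne\Lambda$. Then $P/Q\cong(\mathbb Z/2)^2$, the group $\Lambda/Q$ has order 2, and $\Lambda+\delta_i\Lambda=P$. Let $p:E_P(R)\to E_\Lambda(R)$ be the projection. Its kernel is $\operatorname{Hom}(P/\Lambda,R^\times)$. The maps $\psi p$ and $p\delta$ agree modulo the centre, and $E_P(R)$ is perfect, so they are equal. Hence $\delta$ preserves $\ker p$.

Thus a character $P\to R_i^\times$ that is trivial on $\Lambda$ is also trivial on $\delta_i\Lambda$, and so on $P$. Therefore $R_i^\times$ has no element of order 2, and $\pi$ is injective on $G_\Lambda(R_i)$. Since $\delta$ preserves $\pi(\mathcal G)$, the restriction of $\delta_i$ is the required lift over $R_i$. So $\varphi$ is standard.

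*The converse in (b).* Consider the property that two elements of $E_\Lambda(R)$ have commuting preimages in $E_P(R)$. The commutator does not depend on the choice of preimages, even over a larger ring. Ring and graph automorphisms lift to $E_P(R)$. Inner automorphisms lift to $G_P(S)$. Central automorphisms are trivial on the perfect group $E_\Lambda(R)$. So every standard automorphism preserves the property. It holds for $x_\alpha,x_\beta$ when $\alpha\perp\beta$, which proves the converse. ∎

## 6. Proof of Theorem 2

The main point is that, for exceptional $\Lambda$, *the reduction $G_\Lambda(\mathbb Z/4)\to G_\Lambda(\mathbb F_2)$ has a homomorphic section.* This follows from two classical isomorphisms of finite groups. These cases are absent from the list of split reductions described in [Vs, §1.4], so we give the details.

As usual, $\mathrm{SO}$ denotes the kernel of the Dickson invariant. A nondegenerate quadratic module over $\mathbb Z/4$ with split reduction is itself split, because a hyperbolic basis lifts.

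**Type $\mathsf A_3=\mathsf D_3$.** Let
$$L=\{x\in\mathbb Z^8:\textstyle\sum x_i=0\},\qquad q(x)=\tfrac12\sum x_i^2,\qquad z=(1,1,1,1,1,1,1,-7).$$
Then $q(z)=28$, and $z\cdot x=-8x_8$ for $x\in L$. Also $\sigma z-z\in8L$ for every $\sigma\in S_8$. So $q \bmod 4$ and the action of $S_8$ both descend to
$$M=L/(4L+\mathbb Zz),$$
which is a free $\mathbb Z/4$-module of rank 6.

The reduction $M/2M$ is the space of even-weight vectors in $\mathbb F_2^8$ modulo the all-ones vector, with $q$ equal to half the weight modulo 2. It is nondegenerate and has $\frac12\binom84=35$ nonzero singular vectors, so it is split. The group $S_8$ acts faithfully on it, and $|\mathrm O_6^+(\mathbb F_2)|=40320=|S_8|$. Hence the composite
$$[S_8,S_8]\to\mathrm{SO}_6(\mathbb Z/4)\to\mathrm{SO}_6(\mathbb F_2)$$
is an isomorphism. This gives the section for $\mathrm{SO}_6$. The isogeny $\mathrm{SO}_6\to\mathrm{PGL}_4$ has kernel $\mu_2$, so it is bijective on $\mathbb F_2$-points. Composing with it gives the section for $\mathrm{PGL}_4$.

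**Type $\mathsf D_4$.** Let $L$ be the $\mathsf E_8$ lattice, with $q(x)=\frac12x\cdot x$, and let $W$ be its Weyl group. The quadratic space $L/2L$ is split, and $W\to\mathrm O_8^+(\mathbb F_2)$ is surjective with kernel $\{\pm1\}$ [Bo, Ch. VI, §4, Exercise 1].

The rotation subgroup $W^+$ acts on $L/4L$. This gives a homomorphism
$$W^+\to\mathrm{SO}_8(\mathbb Z/4)\to G_Q(\mathbb Z/4),$$
which kills the central element $-1$. Its reduction modulo 2 induces the isomorphism $W^+/\{\pm1\}\cong\mathrm{SO}_8(\mathbb F_2)\cong G_Q(\mathbb F_2)$. This gives the section.

**The automorphism.** The groups $G_\Lambda(\mathbb Z/4)$ and $G_\Lambda(\mathbb F_2[\eta])$ are both extensions of $G_\Lambda(\mathbb F_2)$ by the adjoint module $\operatorname{Lie}(G_\Lambda)\otimes\mathbb F_2$. The first splits by the above, and the second splits because $\mathbb F_2\subset\mathbb F_2[\eta]$. So the two groups are isomorphic.

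For $R=\mathbb Z/4\times\mathbb F_2[\eta]$, there is therefore an automorphism $\varphi$ of
$$G_\Lambda(R)=G_\Lambda(\mathbb Z/4)\times G_\Lambda(\mathbb F_2[\eta])$$
that interchanges the two factors. By (N), it restricts to $E_\Lambda(R)$.

On the other hand, every standard automorphism preserves $E_\Lambda(\mathbb Z/4)\times1$.

- Ring automorphisms do, because the two local factors of $R$ are not isomorphic.
- Inner automorphisms do, because the idempotents of $R$ decompose every ring $S\supseteq R$.
- Graph automorphisms act on each factor separately.
- Central automorphisms are trivial on $E_\Lambda(R)$.

Hence neither $\varphi$ nor its restriction to $E_\Lambda(R)$ is standard. ∎
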